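# On the decision problem of affine logic with fixed points: weakening restores circularity, not decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of provability in μMALL with weakening. Every sequent with a non-wellfounded proof in this logic has a cut-free circular proof, which is false without weakening. Yet provability is Σ⁰₁-complete, so Kopylov's decidability theorem for affine logic does not extend to fixed points. The same reduction shows that multiplicative linear logic with fixed points is undecidable. Our strategy is (i) to eliminate cuts through a linear translation, following Bauer and Saurin, (ii) to fold cut-free proofs by a well-quasi-order argument, and (iii) to turn the fixed-point definition of the exponential into a zero test.

## 1 Introduction

**Decidability and weakening.** Propositional linear logic is undecidable [15], but Kopylov proved that it becomes decidable when every formula may be weakened [11]. This *affine* logic has the finite model property [13] and is Tower-complete [14]. For μMALL, where least and greatest fixed points replace the exponentials [2], the known results concern the calculus without weakening:

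- provability by finitary or circular proofs is Σ⁰₁-complete [6];
- provability by non-wellfounded proofs is Σ¹₁-hard [7], and infinitely branching variants climb the hyperarithmetical hierarchy [8].

These lower bounds rely on additive connectives and on exact accounting of resources. They leave two questions. Does Kopylov's theorem survive the addition of fixed points? Is the multiplicative fragment decidable? We know of no earlier answer to either. A positive answer to the first was plausible, since parity games on vector addition systems are decidable when only one player changes the counters [1].

**Non-wellfounded vs. circular proofs.** Circular proofs are the non-wellfounded proofs that have a finite presentation. In the modal μ-calculus they suffice [18], because proof search meets only finitely many sequents. In μMALL sequents grow without bound, and circular proofs are strictly weaker [6]. Affine sequents also grow, but weakening lets us fold a large sequent onto a smaller one below it. The difficulty is to do so without destroying the threads that make the proof valid.

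**Linear decompositions.** Bauer and Saurin [4] prove cut-elimination for the modal μ-calculus by moving it to a linear calculus. There, structural rules are granted by modalities, which are in turn reduced to exponentials and so to fixed points [19]. A forgetful *skeleton* brings the result back.

We use this idea twice. First we decompose weakening by two modalities, which gives cut-elimination. Then we take apart the fixed point that defines the exponential, and use its side condition on contexts to test counters.

**Contributions.** We prove that:

1. non-wellfounded and cut-free circular affine proofs prove the same sequents;
2. affine μMALL is Σ⁰₁-complete, whether proofs are finitary, circular or non-wellfounded;
3. hardness already holds for intuitionistic linear logic with only ⊗, ⊸ and ν;
4. affine provability is decidable for one-sided sequents with only one kind of fixed point.

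Section 2 recalls the calculi. Section 3 gives the linear decomposition, Section 4 proves (1), and Section 5 proves (2)–(4).

## 2 Finitary, circular and non-wellfounded proofs

### 2.1 Linear and affine logic with fixed points

**Formulas.** Formulas are the closed expressions of the grammar

A, B ::= a | a^⊥ | X | A⊗B | A⅋B | A⊕B | A&B | 1 | ⊥ | 0 | ⊤ | μX.A | νX.A.

Negation is De Morgan duality, with X^⊥ = X. We write A⊸B for A^⊥⅋B, and Γ ⊢ Δ for ⊢ Γ^⊥, Δ. A formula *contains* each of its closed subformulas, itself included.

**Sequent calculus.** Exchange is implicit. The rules of μMALL are the following, where σ is μ or ν.

| Premises | Conclusion |
|---|---|
| none | ⊢ A, A^⊥ or ⊢ 1 or ⊢ Γ, ⊤ |
| ⊢ Γ, A and ⊢ Δ, A^⊥ | ⊢ Γ, Δ (cut) |
| ⊢ Γ, A and ⊢ Δ, B | ⊢ Γ, Δ, A⊗B |
| ⊢ Γ, A, B | ⊢ Γ, A⅋B |
| ⊢ Γ, Aᵢ | ⊢ Γ, A₁⊕A₂ |
| ⊢ Γ, A and ⊢ Γ, B | ⊢ Γ, A&B |
| ⊢ Γ | ⊢ Γ, ⊥ |
| ⊢ Γ, A[σX.A/X] | ⊢ Γ, σX.A (unfolding) |

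The affine calculus μMALL_w adds *weakening*: from ⊢ Γ infer ⊢ Γ, A.

Each occurrence in a premise, except a cut formula, has a unique *parent* in the conclusion. A *thread* is a sequence of occurrences along a branch, each the parent of the next.

**Definition 1 (Validity and proofs).** A *pre-proof* is a possibly infinite derivation. For a ν-formula N, an *N-thread* is an infinite thread whose formulas all contain N and which unfolds N infinitely often. A pre-proof is a *proof* if every infinite branch carries, from some point on, an N-thread for some N. A proof is *circular* if it is the unfolding of a finite tree with back-edges.

This restates the usual condition that the least recurring formula of some infinitely often principal thread is a ν-formula. We write μMALL^∞ and μMALL_w^∞ for the resulting systems.

**Example 1.** The sequent ⊢ νX.(X⅋X) is provable in μMALL^∞. All its cut-free proofs have unbounded sequents, so none is circular. With weakening, we discard one copy after each ⅋-rule and loop.

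**Definition 2 (Finitary proofs).** A *finitary* proof is a finite derivation that may use *coinduction*: from S ⊢ A[S/X] infer S ⊢ νX.A. The system IMLL_ν is the finitary intuitionistic calculus over atoms, ⊗, ⊸ and ν. Its rules are axiom, cut, the left and right rules of ⊗ and ⊸, unfolding of ν on the left, and coinduction.

### 2.2 Known results

**Proposition 1 ([3, 9]).** *With or without weakening:*

1. *every axiom has a cut-free circular proof whose axioms are atomic;*
2. *every finitary proof translates to a circular proof of the same sequent, with no connectives other than its own and their duals;*
3. *validity of circular pre-proofs is decidable.*

The cited proofs are written for the linear calculus and apply unchanged. The first does not involve weakening, the second only rewrites coinduction, and the third only inspects threads.

**Theorem 1 (Cut-elimination for μMALL^∞ [3, 19]).** *Every sequent provable in μMALL^∞ has a cut-free proof.*

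We also use the lemmas of Dickson and Higman [10]. The componentwise order on ℕᵏ is a well-quasi-order (wqo). Finite multisets over a wqo form a wqo, where x ≤ y means that some injection sends each element of x to a larger or equal element of y. In a wqo, decreasing chains of downward closed sets stabilise.

## 3 A linear decomposition of affine logic

Put ↑A := A⊕⊥ and ↓A := A&1. These are dual, and they behave like exponentials without contraction. Three rules are derivable in μMALL:

- *(d)* from ⊢ Γ, A infer ⊢ Γ, ↑A;
- *(w)* from ⊢ Γ infer ⊢ Γ, ↑A;
- *(p)* from ⊢ ↑Γ, A infer ⊢ ↑Γ, ↓A.

For (p), the second premise ⊢ ↑Γ, 1 has a finite proof by (w).

One could try to put ↑ in front of every subformula. This simulates weakening but not cut, since two ↑-formulas are never dual. As in the linear translations of classical logic [5, 4], both modalities are needed.

**Definition 3 (Linear translation).** The translation A° fixes units and variables, and otherwise is given by:

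- a° = ↓a and (a^⊥)° = ↑a^⊥;
- (A∗B)° = ↓↑A° ∗ ↓↑B° for ∗ ∈ {⊗, ⊕}, and (μX.A)° = μX.↓↑A°;
- (A∗B)° = ↑↓A° ∗ ↑↓B° for ∗ ∈ {⅋, &}, and (νX.A)° = νX.↑↓A°.

A *wrapping* of A is either ↑A° or ↑↓A°.

The translation commutes with negation and with substitution.

**Lemma 1 (Translation of proofs).** *If ⊢ A₁, …, Aₙ is provable in μMALL_w^∞, then ⊢ A₁\*, …, Aₙ\* is provable in μMALL^∞ for all wrappings Aᵢ\*.*

*Proof.* By Proposition 1 we may assume that axioms are atomic. We translate corecursively from the root. Every wrapping is an ↑-formula, so (p) is available in any wrapped context.

- *Logical rule with principal formula A.* Reading upwards, apply (d), and then (p) if needed, to expose A°. Apply the same rule to A°. For ⅋, & and ν, the new formulas are wrappings. For ⊗, ⊕ and μ, each premise has one new formula ↓↑B°, and (p) turns it into the wrapping ↑B°. Units create no formula.
- *Weakening.* Use (w).
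- *Cut on A.* Cut ↓↑A° against the wrapping ↑↓(A^⊥)°, and apply (p) in the first premise.
- *Axiom.* Start from the axiom ⊢ a°, (a^⊥)°. The second formula is an ↑-formula, so a° can be wrapped in either way. The same then holds for (a^⊥)°.

The side premises of (p) have finite proofs, so every infinite branch of the result comes from an infinite branch of the given proof. If B contains N then B° contains N°. Hence N-threads become N°-threads. ∎

**Definition 4 (Skeleton).** Put SK(↑A) = SK(↓A) = SK(A), and let SK commute with all other uses of connectives.

The map SK commutes with negation and unfolding. Also SK(A°) = A, since a connective of A never has a unit as its right argument in A°.

**Lemma 2 (Skeleton of proofs).** *A cut-free μMALL^∞ proof of ⊢ Γ yields a cut-free μMALL_w^∞ proof of ⊢ SK(Γ).*

*Proof.* Apply SK to all formulas. Only the rules for the modalities need attention.

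- Erase each rule that derives ↑A from A.
- Erase each rule for ↓A, keeping only the premise with A.
- Replace each rule that derives ↑A from ⊥ by a weakening, and delete that occurrence of ⊥ from all sequents above. Its ⊥-rule is erased, and an axiom ⊢ ⊥, 1 on it becomes the rule for 1.

Each erased rule makes the sequent smaller when read upwards, so only finitely many are consecutive. We therefore obtain a pre-proof. Its infinite branches come from infinite branches of the given proof, and N-threads become SK(N)-threads. ∎

Composing Lemma 1, Theorem 1 and Lemma 2 gives:

**Theorem 2 (Cut-elimination for μMALL_w^∞).** *Every sequent provable in μMALL_w^∞ has a cut-free proof.*

## 4 Regularisation of affine proofs

We can now state the first main result.

**Theorem 3 (Circular proofs suffice).** *Every sequent provable in μMALL_w^∞ has a cut-free circular proof in μMALL_w.*

By Theorem 2, fix a cut-free proof π. Its formulas lie in a finite set 𝔽, the closure of the conclusion under immediate subformulas and unfolding. Every occurrence above the root has a unique parent. We write e < t when the node e is strictly below the node t.

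### 4.1 Levels and repeats

Dickson's lemma gives, on each infinite branch, a sequent that is included in a later one. Looping there may lose every valid thread, so the inclusion must also respect progress.

**Definition 5 (Levels and zones).** A *ν-node* is a node e whose rule unfolds a ν-formula, written N_e. Let o be an occurrence at a node t > e. Suppose that o descends from the principal occurrence of e by a thread whose formulas all contain N_e. Then the *level* λ_e(o) is the number of unfoldings of N_e on this thread, including the one at e. Otherwise λ_e(o) = 0. The *zone* Z_e(t) is the set of occurrences at t with λ_e > 0.

**Definition 6 (Repeats).** A *repeat* consists of nodes a < i < j, where a is a ν-node called the *witness*, and an injection h from the occurrences at i to those at j. We require that h preserves formulas and that:

- **(R1)** λ_e(h(o)) ≥ λ_e(o) for every o and every ν-node e ≤ a;
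- **(R2)** Z_a(i) is non-empty, and λ_a(h(o)) > λ_a(o) for every o ∈ Z_a(i).

**Lemma 3.** *Let e ≤ a be ν-nodes. On the zones of a, the level λ_e is a fixed non-decreasing function of λ_a.*

*Proof.* Assume e < a, and let o_a be the principal occurrence at a. Every o in a zone of a descends from o_a. If λ_e(o_a) = 0, then λ_e(o) = 0.

Otherwise N_a contains N_e, and hence so does every formula between o_a and o. If N_e = N_a, then λ_e(o) = λ_e(o_a) + λ_a(o). If not, N_e is smaller than all these formulas and is never unfolded there, so λ_e(o) = λ_e(o_a). ∎

### 4.2 Existence of repeats

Fix a non-principal ultrafilter on ℕ. A property holds for *most* numbers if the set where it holds belongs to the ultrafilter.

**Lemma 4.** *Let (x_t) be a sequence in a wqo. For most i, we have x_i ≤ x_j for most j.*

*Proof.* Otherwise, for most i, we have x_i ≰ x_j for most j. Choose such indices i₀ < i₁ < ⋯, taking each one in the sets {j : x_{i_m} ≰ x_j} of all its predecessors. This sequence contradicts the wqo property. ∎

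**Lemma 5.** *Every infinite branch of π contains a repeat.*

*Proof.* Identify the nodes of the branch with their heights. Take an N-thread on the branch, and let a₀ < a₁ < ⋯ be the nodes where it unfolds N. For p ≤ p′ and t > a_{p′}, we have

Z_{a_{p′}}(t) ⊆ Z_{a_p}(t), and λ_{a_p} > p′ − p on Z_{a_{p′}}(t). (∗)

Let u_p(t) ∈ ℕ^𝔽 count the formulas in Z_{a_p}(t), and put

D_p = {u ∈ ℕ^𝔽 : u ≤ u_p(j) for most j}.

The sets D_p are downward closed, and they decrease by (∗). Fix p such that D_{p′} = D_p for all p′ ≥ p, and let a = a_p.

Label each occurrence above a by its formula and by its levels λ_e for the finitely many ν-nodes e ≤ a. Order labels by equality of formulas and componentwise comparison of levels. This is a wqo. Let x_t be the multiset of labels of the occurrences at t that lie outside Z_a(t).

Apply Lemma 4 to (x_t) and to (u_p(t)). We obtain i > a such that x_i ≤ x_j for most j, and u_p(i) ∈ D_p. The zone Z_a(i) is non-empty, since the thread passes through it. Let K be the maximum of λ_a on it, and put p′ = p + K.

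Since u_p(i) ∈ D_{p′}, there is j > max(i, a_{p′}) with

x_i ≤ x_j and u_p(i) ≤ u_{p′}(j).

The first inequality gives an injection from the occurrences outside Z_a(i) to those outside Z_a(j). It preserves formulas and satisfies (R1).

The second gives a formula-preserving injection of Z_a(i) into Z_{a_{p′}}(j) ⊆ Z_a(j). By (∗) it raises λ_a above K, which gives (R2). By Lemma 3 it also satisfies (R1).

The two images are disjoint, so the union of the two injections is the required h. ∎

### 4.3 Folding the proof

*Proof of Theorem 3.* Stop each branch of π at the first node j that is the top of a repeat, and choose such a repeat (a, i, j, h). By Lemma 5 and König's lemma, the remaining tree is finite. At j, weaken away the occurrences outside the image of h and add a back-edge to i. Across this edge, the parent of an occurrence o at i is h(o). We must show that this circular pre-proof is valid.

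Take an infinite path, and let L be the set of back-edges that it uses infinitely often. Discard a prefix, so that it visits only nodes that it visits infinitely often. Let i₀ be such a node of least height. Back-edges lead to ancestors, so the path stays in the subtree rooted at i₀, and i₀ is the target of some edge of L.

Choose ℓ ∈ L whose witness a has least height. The edge into i₀ has its witness below i₀, so a < i₀. Hence a is at or below the witness of every edge of L, and (R1) applies to a on all these edges.

It follows that, at every step of the path, the parent of an occurrence in the zone of a is again in the zone of a. The zone at the target of ℓ is non-empty and is visited infinitely often. König's lemma therefore gives an infinite thread that stays in the zones of a. All its formulas contain N_a.

Along this thread, λ_a behaves as follows:

- on a tree edge, it grows by one if N_a is unfolded and is otherwise unchanged;
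- on an edge of L, it does not grow, by (R1);
- on ℓ, it strictly decreases, by (R2).

It stays positive and decreases infinitely often, so it grows infinitely often. The thread is thus an N_a-thread. ∎

## 5 Undecidability

The second main result covers a whole interval of logics.

**Theorem 4 (Lower bound).** *Let 𝓛 be a set of sequents that contains those provable in IMLL_ν and is contained in those provable in μMALL_w^∞. Then 𝓛 is Σ⁰₁-hard.*

### 5.1 A zero test made of tensors

The usual zero test [15] copies the context with & and checks, in one premise, that a counter is empty. With weakening, this check always succeeds.

Promotion offers another test, since it admits only modal formulas in its context. In the encoding !A = νX.(A & 1 & (X⊗X)), the clause X⊗X forces the context to be duplicable. Freely duplicable resources cannot be counted, so we keep this clause and ration the duplication. Each resource may be cut into two halves, and each half may grow back in its own premise. The tested counter is denied this right, so a false zero test loses resources in some premise. A budget argument due to Mayr [16] then shows that losses must stop.

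**The machine.** A state q of a counter machine carries one of two instructions:

- increment x and go to q′;
- if x > 0, decrement x and go to q′, and otherwise go to q″. The latter case is a *zero step*.

Let M₀ be a two-counter machine with initial state q₀. Whether it halts from empty counters is Σ⁰₁-complete [17]. Let M simulate M₀, incrementing a third counter after each simulated step. When M₀ halts, M empties the three counters by decrement loops and returns to q₀. Then:

- **(M1)** if M₀ halts, M returns from q₀ with empty counters to the same configuration, and its last step is a zero step;
- **(M2)** if M₀ does not halt, the counters are unbounded in every infinite computation of M, from any configuration.

For (M2), note that a bounded infinite computation restarts infinitely often. After a full clean-up it runs M₀ from empty counters, and so never restarts again.

**The rewriting system.** Let C consist of the three counters and a budget counter b. For each c ∈ C we take a *full token* c and two *half tokens* c⁰ and c¹. The other atoms are s, f, g, the states of M, and the control atoms shown below. Multisets of atoms are written additively. In the rules, q, q′, q″ and x are as in the instruction of q, and i ∈ {0,1}.

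| | Rule | Condition |
|---|---|---|
| 1 | s → s + b and s → q₀ | |
| 2 | q + b → q′ + x | q increments |
| 3 | q + x → q′ + b | q tests |
| 4 | q → copy_q | q tests |
| 5 | copy_q + c → copy_q + c⁰ + c¹ | c ∈ C, c ≠ x |
| 6 | copy_q → f + wait⁰_q + wait¹_q | |
| 7 | waitⁱ_q + g → loadⁱ_q | |
| 8 | loadⁱ_q + cⁱ → loadⁱ_q + c | c ∈ C |
| 9 | loadⁱ_q → q″ | |

Rules apply inside larger multisets. We write m ⇒ m′ if m →\* m′ + r for some r. This relation is transitive and compatible with sums.

**Definition 7 (The sequent of M).** Identify a multiset with the tensor of its atoms, and a rule l → r with the formula l ⊸ r. Let R be the tensor of all the rules, and put

- W = νX.(X⊗X⊗R) and Ω = νX.X;
- F(X) = f ⊗ (g⊸X) ⊗ (g⊸X) ⊗ Ω and G = νX.F(X).

The sequent of M is W, s ⊢ G.

### 5.2 From halting to proofs

**Lemma 6.** *If M₀ halts, then W, s ⊢ G is provable in IMLL_ν.*

*Proof.* Coinduction with invariant ⊗Γ proves Γ ⊢ Ω for every non-empty Γ. Consequently, if m →\* m′, then for every Γ and every k ≥ 1 we can prove

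W, m, Γ ⊢ W^{⊗k} ⊗ m′ ⊗ Ω. (†)

To see this, unfold W until there are more than k copies of W and enough copies of R. Apply the rules, and send everything unused to Ω. Note also that A ⊢ B gives F(A) ⊢ F(B).

Let n bound the sum of the counters on the cycle of (M1). Represent a configuration by its state, its counters as full tokens, and enough tokens b to make n tokens in all. Let z₀ represent the initial configuration. Let z₁, …, z_k = z₀ represent the configurations just after the successive zero steps of the cycle.

From z_t, follow M by rules 2 and 3 up to the next zero step. Then use rules 4–6 to halve every token, which is possible because the tested counter is empty. We reach f + m₀ + m₁, where mᵢ consists of waitⁱ_q and the halves with index i. Rules 7–9 give mᵢ + g →\* z_{t+1}.

Put S_t = W ⊗ z_t ⊗ Ω. By (†) we have

S_t ⊢ W⊗W⊗f⊗m₀⊗m₁⊗Ω and W, mᵢ ⊢ g ⊸ S_{t+1}.

Hence S_t ⊢ F(S_{t+1}), and so S₀ ⊢ Fᵏ(S₀).

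We cannot take the sum of the S_t as an invariant, since ⊕ is not available. Put P = νX.Fᵏ(X) instead, so that S₀ ⊢ P. From P ⊢ Fᵏ(P) we get F(P) ⊢ Fᵏ(F(P)), and coinduction gives F(P) ⊢ P. Thus F^{j+1}(P) ⊢ F^j(P) for all j, whence P ⊢ Fᵏ(P) ⊢ F(P). A last coinduction gives P ⊢ G.

Finally s →\* z₀ by rule 1, so W, s ⊢ S₀ by (†). Cuts complete the proof. ∎

### 5.3 From proofs to halting

We first reduce a proof to a set of multisets.

**Lemma 7.** *Suppose that W, s ⊢ G is provable in μMALL_w^∞. Then there is a set U of multisets, with s ∈ U, such that every m ∈ U satisfies:*

**(V)** *m ⇒ f + m₀ + m₁ for some m₀, m₁ with m₀ + g ∈ U and m₁ + g ∈ U.*

*Proof.* By Theorem 2 and Proposition 1, take a cut-free proof with atomic axioms, and read it two-sidedly. Its *hypotheses* are tensors of atoms, rules and W. Its *goals* are tensors of atoms, G, Ω and g⊸G. The only unfoldings that can validate a branch are those of the goals G and Ω.

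No sequent of the proof is without a goal. Such a sequent is not an axiom, and every rule applied to it has a premise without a goal. This would give an invalid infinite branch. By induction from the root, every sequent therefore has exactly one goal. In particular, the left rule of ⊸ passes the goal to its second premise.

For hypotheses Γ, let |Γ| be the multiset of their atomic tensor factors, ignoring W and the rules. Define

U = {m : m ⇒ |Γ| for some sequent Γ ⊢ G of the proof}.

Then s ∈ U. Interpret goals by the following sets, all closed under ⇒-predecessors:

- ⟦p⟧ = {m : m ⇒ p} for an atom p;
- ⟦D⊗E⟧ = {m : m ⇒ u + v for some u ∈ ⟦D⟧ and v ∈ ⟦E⟧};
- ⟦G⟧ = U and ⟦g⊸G⟧ = {m : m + g ∈ U};
- ⟦Ω⟧ is the set of all multisets.

We claim that |Γ| ∈ ⟦D⟧ for every sequent Γ ⊢ D of the proof. This is immediate when D is G or Ω. The other sequents form a wellfounded part of the proof, since no validating unfolding occurs there, and we argue by induction on that part.

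Axioms and right rules follow from the definitions. For a left rule or a weakening, let Γ′ ⊢ D be the premise that keeps the goal. It suffices to show |Γ| ⇒ |Γ′|. The only non-trivial case is the left rule for l ⊸ r, with premises Γ₁ ⊢ l and Γ₂, r ⊢ D. By induction |Γ₁| ⇒ l, so |Γ₁| + |Γ₂| ⇒ r + |Γ₂|. This proves the claim.

Now start from any sequent Γ ⊢ G and follow the goal upwards. By validity, after finitely many left rules and weakenings we reach an unfolding, with premise Γ′ ⊢ F(G). As above |Γ| ⇒ |Γ′|, and |Γ′| ∈ ⟦F(G)⟧ by the claim. This gives (V). ∎

**Lemma 8.** *If such a set U exists, then M₀ halts.*

*Proof.* A *marking* is a multiset q + n, where q is a state of M and n consists of full and half tokens. Call it *good* if it satisfies (V). A rewriting sequence that witnesses (V) for one multiset also witnesses it for all later multisets in the sequence. The sequence for s passes through a marking, so good markings exist.

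Give full tokens weight 2 and half tokens weight 1. Write w(n) for the weight of n and #n for its number of tokens, so that #n ≤ w(n) ≤ 2#n. Let w₀ be the least weight of a good marking.

Take a good marking q + n of weight w₀, with a witnessing sequence. If the sequence begins with rule 2 or 3, it performs a correct step of M on the full tokens. The result is again a good marking of weight w₀.

Otherwise it uses rule 4, then rule 5 some number of times, then rule 6. It stops there, since g is absent. It ends in

f + wait⁰_q + wait¹_q + n\*, with w(n\*) = w₀.

Both m₀ + g and m₁ + g lie in U, so both can be rewritten to produce f. Each therefore contains one of the two waiting atoms. After renaming, mᵢ = waitⁱ_q + nᵢ, with n₀ + n₁ ≤ n\*.

The witnessing sequence of mᵢ + g uses rule 7, then rule 8 some number of times, then rule 9. It reaches a good marking q″ + nᵢ′, where nᵢ′ is nᵢ with some halves of index i made full. By minimality,

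2w₀ ≤ w(n₀′) + w(n₁′) ≤ 2#n₀ + 2#n₁ ≤ 2#n\* ≤ 2w(n\*) = 2w₀.

All these inequalities are equalities, with the following consequences.

- The multiset n\* has only half tokens. Rule 5 cannot halve x, so n has no full token x.
- Each nᵢ′ has weight w₀ and only full tokens, and n₀ + n₁ = n\*. Hence nᵢ consists exactly of the halves of index i in n\*.
- If n has no half tokens, it follows that n₀′ = n.

Thus q″ + n₀′ is a good marking of weight w₀ without half tokens. If n had no half tokens, the passage to q″ + n₀′ is a correct zero step of M.

Iterating, we obtain an infinite sequence of good markings of weight w₀. If the second case never occurs, its full tokens describe a computation of M. Otherwise they do so from the first occurrence of that case onwards. The counters are bounded by w₀/2, so M₀ halts by (M2). ∎

### 5.4 The complexity of affine μMALL

*Proof of Theorem 4.* The sequent of M is computable from M₀. If M₀ halts, it belongs to 𝓛 by Lemma 6. If it belongs to 𝓛, then M₀ halts by Lemmas 7 and 8. ∎

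**Corollary 1.** *Provability in μMALL_w is Σ⁰₁-complete for finitary, circular and non-wellfounded proofs. The multiplicative fragment of μMALL is undecidable in all three formats, with or without weakening.*

*Proof.* All these systems satisfy the hypothesis of Theorem 4, by Proposition 1(2). Finitary proofs can be enumerated, and so can circular proofs, by Proposition 1(3). Theorem 3 transfers this upper bound to μMALL_w^∞. ∎

Written one-sidedly, the sequent of M has both kinds of fixed points, though none depends on another. Both kinds are necessary.

**Proposition 2.** *Provability in μMALL_w^∞ is decidable for one-sided sequents without ν, and for those without μ.*

*Proof.* By Theorem 2 we consider cut-free proofs, whose sequents are vectors in ℕ^𝔽.

Without ν, proofs are finite. Let Pₙ be the set of sequents provable with at most n rules other than weakening on each branch. It is upward closed. If its minimal elements have size at most K, those of Pₙ₊₁ have size at most 2K + 2, so they can be computed. By Dickson's lemma we eventually find Pₙ₊₁ = Pₙ, and this is the set of provable sequents.

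Without μ, every cut-free pre-proof is valid. Indeed, an infinite branch has infinitely many logical rules. By König's lemma some thread on it is principal infinitely often, and its least recurring formula is a fixed point, hence a ν-formula. Proof search is finitely branching, so the existence of a pre-proof is Π⁰₁. It is also Σ⁰₁ by Corollary 1. ∎

## 6 Conclusion

We have shown that weakening lowers non-wellfounded provability in μMALL from Σ¹₁-hard to Σ⁰₁-complete, and makes cut-free circular proofs complete. It does not give decidability. Consequently the size of these circular proofs has no computable bound, and Lafont's finite model theorem [13] has no analogue for fixed points.

Several ingredients come from earlier work. The route through a translation and a skeleton is that of Bauer and Saurin [4, 19], with decorations in the style of Danos, Joinet and Schellinx [5]. Zones resemble the names of Stirling's tableaux [21], and the choice of a lowest witness resembles the induction orders of Sprenger and Dam [20]. Kozen used well-quasi-orders to obtain finite models of the modal μ-calculus [12], whereas we use them to fold proofs with unbounded sequents. The budget argument is Mayr's [16]. To our knowledge, the folding argument of Section 4 and the zero test by halving are new.

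The folding argument needs only weakening, unique parents and a finite set of formulas. It therefore also applies to cut-free affine proofs with primitive exponentials or with the modalities of [4], although we have not proved cut-elimination for those extensions. For non-wellfounded multiplicative logic without weakening we have given only a lower bound. Its exact complexity, and the corresponding questions with contraction in place of weakening, are left for future work.
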